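# A short proof of the Bender–Zhang convergence theorem for coupled FBSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender and Zhang proved that a time discretization and a Markovian iteration for coupled forward–backward SDEs converge under two smallness conditions. We give a short proof that needs only the first condition and replaces their geometric iteration error by a factorial one. The iteration converges because it satisfies a Volterra inequality. The discretization converges because the interpolated scheme solves the continuous equation up to a small residual, which we bound by the Gaussian Poincaré inequality and a telescoping sum. We use no convergence theorem for decoupled schemes and no regularity theorem for $Z$.

## 1. The theorem

### Setting

Let $W$ be a finite-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$. Consider

$$
\begin{aligned}
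dX&=b(t,X,Y)\,dt+\sigma(t,X,Y)\,dW, & X(0)&=x,\\
dY&=-f(t,X,Y,Z)\,dt+Z\,dW, & Y(T)&=g(X(T)),
\end{aligned}\tag{1}
$$

with $X\in\mathbb R^d$ and $Y\in\mathbb R^q$. Matrices carry the Frobenius norm. Solutions are adapted and satisfy $E[\sup_t(|X|^2+|Y|^2)+\int_0^T|Z|^2dt]<\infty$. The symbol $\delta$ denotes the difference between an unprimed and a primed quantity.

**(A1)** The coefficients are deterministic and Borel, and $b(t,0,0)$, $\sigma(t,0,0)$, $f(t,0,0,0)$ are bounded. For any two arguments with the same $t$,

$$
\begin{aligned}
|\delta b|^2&\le K|\delta x|^2+b_y|\delta y|^2, &
|\delta\sigma|^2&\le\sigma_x|\delta x|^2+\sigma_y|\delta y|^2,\\
|\delta f|^2&\le f_x|\delta x|^2+K|\delta y|^2+f_z|\delta z|^2, &
|\delta g|^2&\le g_x|\delta x|^2,\\
\delta x\cdot\delta b&\le k_b|\delta x|^2\ \text{ if }\delta y=0, &
\delta y\cdot\delta f&\le k_f|\delta y|^2\ \text{ if }\delta x=0,\ \delta z=0.
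\end{aligned}
$$

The subscripted letters are constants not exceeding $K$, and $k_b,k_f$ may be negative.

**(A2)** The functions $b,\sigma,f$ are uniformly $\frac12$-Hölder continuous in $t$.

These are Assumptions 2.1 and 2.2 of Bender and Zhang [BZ]. Put

$$
\alpha=2k_b+1+\sigma_x,\qquad \beta=b_y+\sigma_y,\qquad \gamma=2k_f+1+f_z,\qquad \ell=g_x+f_xT.
$$

Our only smallness condition is the following.

**(A3)** There is a number $L$ with $\ \ell\,e^{(\alpha+\gamma+\beta L)^+T}<L$.

### The scheme

Let $h=T/n$, $t_j=jh$, $\Delta_j=W(t_{j+1})-W(t_j)$ and $E_j=E[\,\cdot\mid\mathcal F_{t_j}]$. Set

$$
w(x)=1+|x|^2,\qquad \|\phi\|^2=\sup_x\frac{|\phi(x)|^2}{w(x)}.
$$

A *field* is a family $\varphi=(\varphi_j)_{0\le j<n}$ of Borel maps $\mathbb R^d\to\mathbb R^q$ of finite norm. The *scheme with feedback $\varphi$, started at $(i,x)$*, is

$$
\begin{aligned}
X_i&=x, & X_{j+1}&=X_j+hb^j+\sigma^j\Delta_j,\\
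Y_n&=g(X_n), & Z_j&=h^{-1}E_j[Y_{j+1}\Delta_j^\top],\qquad Y_j=E_j[Y_{j+1}+hf^j],
\end{aligned}\tag{2}
$$

where $(b^j,\sigma^j)=(b,\sigma)(t_j,X_j,\varphi_j(X_j))$ and $f^j=f(t_j,X_j,Y_{j+1},Z_j)$.

By independence of the increments, $Y_i$ is deterministic. Call it $(F_n\varphi)_i(x)$. Then $Y_j=(F_n\varphi)_j(X_j)$ for $j\ge i$, with the convention $(F_n\varphi)_n=g$.

The *time discretization* of (1) is the equation $u^n=F_nu^n$, which is (1.6) in [BZ]. The *Markovian iteration* is

$$
u^{n,0}=0,\qquad u^{n,m}=F_nu^{n,m-1}.
$$

Its $m$th approximation to the solution of (1) is the scheme with feedback $u^{n,m-1}$, started at $(0,x)$. We measure the distance between a continuous and a discrete triple by

$$
\mathrm{Err}=\max_{j<n}E\sup_{t_j\le t\le t_{j+1}}\big(|X(t)-X_j|^2+|Y(t)-Y_j|^2\big)+\sum_{j<n}E\int_{t_j}^{t_{j+1}}|Z(t)-Z_j|^2dt.
$$

Constants $C$, and the meaning of "small $h$", depend only on $T$, $L$, the dimensions and the bounds on the coefficients. They do not depend on $n$, $m$ or $x$.

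**Theorem.** *Assume (A1) and (A3). Let $h$ be small and $m\ge1$.*

**(a)** *The map $F_n$ has a fixed point $u^n$ with $\operatorname{Lip}(u_i^n)^2\le L$ and $\|u_i^n\|\le C$, and*

$$
\max_i\|u_i^{n,m}-u_i^n\|^2\le \frac{C^m}{m!}+(Ch)^m .
$$

*For each $G>0$ there is $h_G>0$ such that, if $h\le h_G$, every fixed point $\tilde u$ satisfying $|\tilde u_i(x)|^2\le G|x|^2+H$ for some $H$ equals $u^n$.*

**(b)** *Assume also (A2). There is a function $u$ with $u(T,\cdot)=g$, $\operatorname{Lip}(u(t,\cdot))^2\le L$ and $\|u(t,\cdot)-u(s,\cdot)\|^2\le C|t-s|$, such that*

$$
\max_i\|u_i^n-u(t_i,\cdot)\|^2\le Ch .
$$

*If $q=1$, then $u$ is a viscosity solution of*

$$
u_t+\tfrac12\operatorname{tr}\big(\sigma\sigma^\top(t,x,u)u_{xx}\big)+u_xb(t,x,u)+f\big(t,x,u,u_x\sigma(t,x,u)\big)=0.\tag{3}
$$

**(c)** *Assume also (A2). Equation (1) has a unique solution, and $Y(t)=u(t,X(t))$. The $m$th approximation satisfies*

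$$
\mathrm{Err}\le C(1+|x|^2)\Big(h+\frac{C^m}{m!}\Big).
$$

### Previous results

Bender and Zhang proved these statements with an iteration error $mc^m$ for some $c<1$. See Theorems 2.1–2.3 of [BZ], made precise there as Theorems 5.1, 6.3 and 6.5. They express their five regimes (short horizon, two kinds of weak coupling, two kinds of monotonicity) through two conditions. With

$$
L_0=\beta\ell T e^{(\beta\ell+\alpha+\gamma)T},\qquad L_1=\ell\max\{1,e^{(\beta\ell+\alpha+\gamma)T+1}\},
$$

these are $L_0<1/e$ and a contraction condition $c_2(L_1,L_1)<1$, whose constant is recalled in the appendix.

The first condition alone implies (A3). Indeed, it gives

$$
\beta TL_1=\max\{\beta\ell T,\ eL_0\}<\beta\ell T+1.
$$

For every $L>L_1$ close enough to $L_1$ we therefore have $\beta TL\le\beta\ell T+1$, and the left side of (A3) is at most $L_1<L$.

Moreover, for every $c\in(0,1)$ we have $C^m/m!\le e^{C/c}c^m$, and $(Ch)^m\le c^m$ for small $h$. So the theorem contains Theorems 2.1–2.3, 6.3 and 6.5 of [BZ]. The appendix, which the main proof does not use, also recovers the explicit constants of their Theorem 5.1.

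I know of no other proof of their theorem. Han and Long [HL] quote it with both conditions. Huang and Oosterlee [HO] extend its contraction strategy to $Z$-dependent drifts, for nondegenerate state-independent $\sigma$ and $g\in C^{1,1}$. Reisinger, Stockinger and Zhang [RSZ] treat discrete coupled systems by continuation, under different monotonicity assumptions.

### What is new

The proof makes three simplifications.

1. **No contraction constant is computed.** In [BZ], two growth coefficients are tracked through Sections 4–6. Here one norm and one Volterra inequality suffice. This also removes the second smallness condition and gives the factorial rate.
2. **The rate in $h$ is proved directly.** In [BZ] it is imported from the decoupled theory [Z1, BT], which rests on Zhang's $L^2$-regularity theorem for $Z$. The elementary Lemma 3 takes the place of that theorem.
3. **No second iteration in continuous time is needed.** In [BZ], the function $u$ and the solution of (1) come from Theorem 6.1 and Corollary 6.2, whose proofs are deferred to a preprint appendix. Here one comparison, Lemma 4, constructs $u$ and gives both error bounds.

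Several ideas are borrowed. Lemmas 1 and 2(i) are versions of estimates in [BZ, Section 3], and we prove them in full. Iterating a Volterra inequality is the classical Picard–Lindelöf argument; see [HKN] for factorial-type rates of Picard iterations for BSDEs. Lemma 3 is a discrete counterpart of Zhang's theorem, whose proof also exploits the martingale structure of the gradient. Estimating an error through a residual is the viewpoint of a posteriori analysis [BS, RSZ].

Besides basic stochastic calculus, we use only the Gaussian Poincaré inequality and textbook facts about decoupled Lipschitz equations. They are stated where needed.

## 2. The iteration

Since (A3) is strict, we can fix $\alpha_1>\alpha$, $\beta_1>\beta$, $\gamma_1>\gamma$ and $\mu>f_x$ such that

$$
(g_x+\mu T)\,e^{(\alpha_1+\gamma_1+\beta_1L)^+T}\le L.\tag{4}
$$

**Lemma 1.** *For small $h$, two runs of (2) with feedbacks $\varphi,\varphi'$ satisfy*

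$$
E|\delta X_{j+1}|^2\le(1+\alpha_1h)E|\delta X_j|^2+\beta_1h\,E|\varphi_j(X_j)-\varphi'_j(X_j')|^2,\tag{5}
$$

$$
E|\delta Y_j|^2\le(1+\gamma_1h)E|\delta Y_{j+1}|^2+\mu h\,E|\delta X_j|^2.\tag{6}
$$

*Inequality (6) holds for any two adapted square-integrable inputs $(X_j,Y_{j+1})$, $(X'_j,Y'_{j+1})$ to the backward step.*

*Proof.* We have $E_j|\delta X_{j+1}|^2=|\delta X_j+h\,\delta b^j|^2+h|\delta\sigma^j|^2$. By (A1),

$$
2\,\delta x\cdot\delta b\le(2k_b+1)|\delta x|^2+b_y|\delta y|^2.
$$

This gives (5) once $Kh\le\min(\alpha_1-\alpha,\beta_1-\beta)$.

For (6), put $\eta=\delta Y_{j+1}$, $a=E_j\eta$ and $v=E_j|\eta-a|^2$. Bessel's inequality gives $h|\delta Z_j|^2\le v$. Let $0<\varepsilon<\frac12$. Use Jensen's inequality, expand the square, and write $a=\eta-(\eta-a)$ in the cross term:

$$
\begin{aligned}
|\delta Y_j|^2&\le E_j|a+h\,\delta f^j|^2\\
&\le E_j|\eta|^2-(1-\varepsilon)v+h\,E_j\big[2\eta\cdot\delta f^j+(1+\varepsilon^{-1})h|\delta f^j|^2\big].
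\end{aligned}
$$

Changing the arguments of $f$ one at a time gives

$$
2\eta\cdot\delta f^j\le\Big(2k_f+1+\frac{f_z}{1-2\varepsilon}\Big)|\eta|^2+f_x|\delta X_j|^2+(1-2\varepsilon)|\delta Z_j|^2.
$$

If $(1+\varepsilon^{-1})Kh\le\varepsilon$, the other term in the bracket is at most $\varepsilon(|\eta|^2+|\delta X_j|^2+|\delta Z_j|^2)$. The terms in $\delta Z_j$ then total $(1-\varepsilon)h|\delta Z_j|^2$ and are absorbed by $-(1-\varepsilon)v$. Choosing $\varepsilon$ small proves (6). ∎

For two runs started at time $i$, iterating (6) gives

$$
|\delta Y_i|^2\le g_xe^{\gamma_1(T-t_i)}E|\delta X_n|^2+\mu h\sum_{j=i}^{n-1}e^{\gamma_1(t_j-t_i)}E|\delta X_j|^2.\tag{7}
$$

We also need the usual moment bound. If $\max_j\|\varphi_j\|^2\le G$, then $|b^j|^2+|\sigma^j|^2\le C_Gw(X_j)$. The inequalities of Doob and Gronwall give

$$
E\max_{j\ge i}w(X_j)\le C_G\,w(x).\tag{8}
$$

The same argument, with the same constant, applies if $w$ is replaced everywhere (including in the norm) by $\kappa+|x|^2$ with $\kappa\ge1$.

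**Lemma 2.** *Let $h$ be small, let $\operatorname{Lip}(\varphi_j)^2\le L$ for all $j$, and put $\Phi=F_n\varphi$. Then:*

*(i) $\operatorname{Lip}(\Phi_i)^2\le L$.*

*(ii) $|\Phi_i(0)|^2\le C_0\big(1+h\sum_{j=i}^{n-1}|\varphi_j(0)|^2\big)$ for a constant $C_0$.*

*(iii) For every field $\varphi'$ with $\max_j\|\varphi_j'\|^2\le G$,*

$$
\|(F_n\varphi)_i-(F_n\varphi')_i\|^2\le C_G\,h\sum_{j=i}^{n-1}\|\varphi_j-\varphi_j'\|^2.\tag{9}
$$

*Part (iii) holds with the same constant for every weight $\kappa+|x|^2$ with $\kappa\ge1$.*

*Proof.* (i) Use feedback $\varphi$ from $(i,x)$ and from $(i,x')$. By (5),

$$
E|\delta X_j|^2\le e^{(\alpha_1+\beta_1L)(t_j-t_i)}|x-x'|^2.
$$

Insert this in (7) and use (4).

(ii) Start at $(i,0)$. Squaring the forward step gives

$$
E|X_{j+1}|^2\le(1+Ch)E|X_j|^2+Ch(1+|\varphi_j(0)|^2).
$$

Apply (6) with $(X_j',Y'_{j+1})=(0,0)$, so that $Y_j'=hf(t_j,0,0,0)$. Since $|Y_j|^2\le(1+h)|\delta Y_j|^2+Ch$, we get

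$$
E|Y_j|^2\le(1+Ch)E|Y_{j+1}|^2+Ch(1+E|X_j|^2).
$$

Iterate both inequalities, using $|Y_n|^2\le Cw(X_n)$.

(iii) Start both runs at $(i,x)$. We have

$$
|\varphi_j(X_j)-\varphi_j'(X_j')|^2\le2L|\delta X_j|^2+2\|\varphi_j-\varphi'_j\|^2w(X_j').
$$

Since $\delta X_i=0$, inequalities (5) and (8) give

$$
\max_jE|\delta X_j|^2\le C_Gw(x)\,h\sum_{j=i}^{n-1}\|\varphi_j-\varphi'_j\|^2.
$$

Insert this in (7). The argument is the same for the other weights. ∎

**Proof of (a).** Suppose $C_0h\le\frac12$. The numbers $M_i=C_0(1-C_0h)^{i-n}$ satisfy

$$
M_i=C_0\Big(1+h\sum_{j=i}^{n-1}M_j\Big),\qquad M_i\le C_0e^{2C_0T}.
$$

By Lemma 2(i) and (ii), $F_n$ maps the set

$$
\mathcal K_n=\{\varphi:\ \operatorname{Lip}(\varphi_i)^2\le L\text{ and }|\varphi_i(0)|^2\le M_i\text{ for all }i\}
$$

into itself. This set contains $0$ and is complete for the norm $\max_i\|\varphi_i\|$. Its elements satisfy $\|\varphi_i\|^2\le M:=2L+2C_0e^{2C_0T}$.

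Let $A$ be the constant in (9) for $G=M$, and iterate (9) $m$ times. There are $\binom{n+m-1}{m}$ chains $0\le j_1\le\dots\le j_m<n$. Hence $F_n^m$ multiplies squared distances in $\mathcal K_n$ by at most

$$
(Ah)^m\binom{n+m-1}{m}\le\frac{A^m(T+mh)^m}{m!}\le\frac{(2AT)^m}{m!}+(2eAh)^m.
$$

If $2eAh<1$, this tends to zero as $m\to\infty$. Some power of $F_n$ is then a contraction, so $F_n$ has a fixed point $u^n\in\mathcal K_n$. Applying the bound to the pair $0,u^n$ gives the stated rate.

For uniqueness, use the weight $\max(1,H/G)+|x|^2$, for which $\|\tilde u_j\|^2\le G$. By (9), the finite numbers $e_i=\|u_i^n-\tilde u_i\|^2$ satisfy $e_i\le C_Gh\sum_{j=i}^{n-1}e_j$. If $C_Gh<1$, backward induction gives $e_i=0$ for all $i$. ∎

## 3. The residual of the scheme

The backward step of (2) can be written as

$$
Y_{j+1}=Y_j-hE_jf^j+Z_j\Delta_j+R_j,\qquad R_j:=Y_{j+1}-E_jY_{j+1}-Z_j\Delta_j.\tag{10}
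$$

We show that the residuals $R_j$ are small in total. The tool is the Gaussian Poincaré inequality [BLM, Chapter 3]: if $\Delta\sim N(0,hI)$ and $\phi$ is $C^1$ and Lipschitz, then

$$
E|\phi(\Delta)-E\phi(\Delta)|^2\le h\,E|D\phi(\Delta)|^2 .
$$

**Lemma 3.** *For small $h$, the scheme with feedback $\varphi\in\mathcal K_n$, started at $(i,x)$, satisfies*

$$
\sum_{j=i}^{n-1}E|R_j|^2\le Ch\,w(x).
$$

*Proof.* Suppose first that $b,\sigma,f,g,\varphi$ are $C^1$ in the space variables. By backward induction and dominated convergence, so is $\Phi=F_n\varphi$. Put

$$
P_j=D\Phi_j(X_j),\qquad Q_j=P_{j+1}-E_jP_{j+1},\qquad V_j=E_j|Q_j|^2.
$$

By Lemma 2(i), $|P_j|\le C$.

*Step 1: $V_j$ controls $R_j$.* Given $\mathcal F_{t_j}$, the variable $R_j$ is the error of the best $L^2$ approximation of $Y_{j+1}$ by an affine function of $\Delta_j$. So $E_j|R_j|^2$ is at most the conditional variance of $Y_{j+1}-(E_jP_{j+1})\sigma^j\Delta_j$. As a function of $\Delta_j$, this last variable has derivative $Q_j\sigma^j$. The Poincaré inequality gives

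$$
E_j|R_j|^2\le h|\sigma^j|^2V_j\le Ch\,w(X_j)V_j.\tag{11}
$$

*Step 2: $P$ is nearly a martingale.* Regard the quantities in step $j$ as functions of $(X_j,\Delta_j)$. Let $\partial$ be the derivative in $X_j$ along a unit vector $e$. Then

$$
P_je=E_j[\partial Y_{j+1}+h\,\partial f^j],\qquad \partial Y_{j+1}=P_{j+1}(e+h\,\partial b^j+\partial\sigma^j\Delta_j),
$$

where $\partial b^j$ and $\partial\sigma^j$ are bounded and $\mathcal F_{t_j}$-measurable. Since $E_j\Delta_j=0$,

$$
\begin{aligned}
|E_j\partial Y_{j+1}-(E_jP_{j+1})e|&\le Ch+|E_j[Q_j\,\partial\sigma^j\Delta_j]|\le C\big(h+\sqrt{hV_j}\big),\\
h|\partial Z_j|=|E_j[\partial Y_{j+1}\Delta_j^\top]|&\le Ch+|E_j[Q_je\,\Delta_j^\top]|\le C\big(h+\sqrt{hV_j}\big).
\end{aligned}
$$

Also $E_j|\partial f^j|\le C(1+|\partial Z_j|)$. Together these give

$$
|P_j-E_jP_{j+1}|\le C\big(h+\sqrt{hV_j}\big).
$$

*Step 3: telescoping.* Since $P$ is bounded, Step 2 and Young's inequality give

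$$
V_j=E_j|P_{j+1}|^2-|E_jP_{j+1}|^2\le E_j|P_{j+1}|^2-|P_j|^2+Ch+\tfrac12V_j.
$$

Multiply by the adapted increasing weight $S_j=\max_{i\le k\le j}w(X_k)$ and take expectations:

$$
\tfrac12E[S_jV_j]\le E[S_{j+1}|P_{j+1}|^2]-E[S_j|P_j|^2]+Ch\,ES_n.
$$

Summing over $j$ and using (8), we get $\sum_jE[S_jV_j]\le C\,ES_n\le Cw(x)$. With (11), this proves the lemma for $C^1$ data.

For general data, convolve $b,\sigma,f,g,\varphi$ in the space variables with smooth probability densities supported in balls of radius $\varepsilon\le1$. This preserves the six inequalities in (A1) and the Lipschitz bound on $\varphi$. It changes each function uniformly by at most $C\varepsilon$. Thus Lemma 2(i), (8) and the estimate just proved hold uniformly in $\varepsilon$.

Keep $n$ fixed and let $\varepsilon\to0$. In (2), the $X_j$ converge in $L^2$ by forward induction, and then the $Y_j,Z_j$ converge in $L^2$ by backward induction. Hence the $R_j$ converge in $L^2$, and the estimate passes to the limit. ∎

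## 4. Continuous time

From now on (A2) also holds.

### Standard facts on decoupled equations

Call a Borel map $\psi:[0,T]\times\mathbb R^d\to\mathbb R^q$ *admissible* if $\psi(t)=\psi(t,\cdot)$ satisfies $\operatorname{Lip}(\psi(t))^2\le L$ and $\|\psi(t)\|^2\le M$ for all $t<T$. We regard $\varphi\in\mathcal K_n$ as admissible by setting $\varphi(t)=\varphi_j$ on $[t_j,t_{j+1})$ and $\varphi(T)=g$.

Let $\psi$ be admissible, let $\xi\in L^2(\mathcal F_t)$, and let $\rho=(\rho^b,\rho^\sigma,\rho^f)$ be progressively measurable and square-integrable. On $[t,T]$ consider

$$
\begin{aligned}
dX&=[b(s,X,\psi(s,X))+\rho^b]\,ds+[\sigma(s,X,\psi(s,X))+\rho^\sigma]\,dW, & X(t)&=\xi,\\
dY&=-[f(s,X,Y,Z)+\rho^f]\,ds+Z\,dW, & Y(T)&=g(X(T)).
\end{aligned}\tag{12}
$$

This is a Lipschitz SDE followed by a Lipschitz BSDE. The following facts are classical; see [PP], [EPQ, Sections 2 and 4] and [Z2, Chapters 3–5].

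* **Stability.** System (12) has a unique solution. Two solutions with the same $\psi$ satisfy
$$
E\Big[\sup_{[t,T]}(|\delta X|^2+|\delta Y|^2)+\int_t^T|\delta Z|^2ds\Big]\le C\,E\Big[|\delta\xi|^2+\int_t^T|\delta\rho|^2ds\Big].\tag{13}
$$
* **Markov property.** Let $\rho=0$. For $\xi=x$, the value $Y(t)$ is deterministic; call it $F\psi(t,x)$. For any $\xi$ and $s\ge t$, we have $Y(s)=F\psi(s,X(s))$ almost surely.
* **Feynman–Kac formula.** If $q=1$ and $\psi$ is continuous, then $F\psi$ is a viscosity solution of the semilinear equation obtained from (3) by using $\psi(t,x)$ as the last argument of $b$ and $\sigma$.

### The comparison

**Lemma 4.** *Let $h$ be small, let $\varphi\in\mathcal K_n$, and let $\psi$ be admissible. Put*

$$
D(t)=h+\int_t^T\|\psi(s)-\varphi(s)\|^2ds.
$$

*(i) For $t\in[t_i,t_{i+1}]$, we have $\|F\psi(t)-(F_n\varphi)_i\|^2\le CD(t)$.*

*(ii) The solution of (12) with $\rho=0$ and the scheme with feedback $\varphi$, both started at $(0,x)$, satisfy $\mathrm{Err}\le Cw(x)D(0)$.*

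*Proof.* Run the scheme from $(i,x)$. Since $F_n\varphi\in\mathcal K_n$ and $g_x\le L$,

$$
|Y_j|^2\le Cw(X_j),\qquad h|Z_j|^2\le E_j|Y_{j+1}-E_jY_{j+1}|^2\le Lh|\sigma^j|^2.
$$

By (8), the second moments of $b^j,\sigma^j,Z_j,f^j$ are therefore at most $Cw(x)$.

By martingale representation, $R_j=\int_{t_j}^{t_{j+1}}\zeta\,dW$ for a process $\zeta$. Lemma 3 says that

$$
E\int_{t_i}^T|\zeta|^2ds\le Ch\,w(x).\tag{14}
$$

On each interval $[t_j,t_{j+1}]$ define

$$
\begin{aligned}
\bar X(s)&=X_j+(s-t_j)b^j+\sigma^j(W(s)-W(t_j)),\\
\bar Z(s)&=Z_j+\zeta(s),\\
\bar Y(s)&=Y_j-(s-t_j)E_jf^j+\int_{t_j}^s\bar Z\,dW.
\end{aligned}
$$

By (2) and (10), $\bar X$ and $\bar Y$ are continuous and agree with the scheme at the grid points. Doob's inequality gives

$$
E\sup_{[t_j,t_{j+1}]}\big(|\bar X-X_j|^2+|\bar Y-Y_j|^2\big)\le Ch\,w(x).\tag{15}
$$

The triple $(\bar X,\bar Y,\bar Z)$ solves (12) with

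$$
(\rho^b,\rho^\sigma)=(b^j,\sigma^j)-(b,\sigma)(s,\bar X,\psi(s,\bar X)),\qquad \rho^f=E_jf^j-f(s,\bar X,\bar Y,\bar Z).
$$

Use (A1) and (A2), comparing both terms of $\rho^f$ with $f(t_j,X_j,Y_j,Z_j)$. This gives

$$
\begin{aligned}
|\rho(s)|^2\le C\big(&h+|\bar X-X_j|^2+|\bar Y-Y_j|^2+E_j|Y_{j+1}-Y_j|^2\\
&+|\zeta|^2+\|\psi(s)-\varphi_j\|^2w(X_j)\big).
\end{aligned}
$$

By (8), (14) and (15), it follows that $E\int_t^T|\rho|^2ds\le Cw(x)D(t)$ for $t\ge t_i$.

Now let $t\in[t_i,t_{i+1}]$. Apply (13) to the barred triple on $[t,T]$ and the solution with $\rho=0$ started at $(t,x)$. Since $E|\bar X(t)-x|^2\le Chw(x)$ by (15), the right side of (13) is at most $Cw(x)D(t)$. In particular,

$$
E|F\psi(t,x)-\bar Y(t)|^2\le Cw(x)D(t).
$$

By (15) we may replace $\bar Y(t)$ by $Y_i=(F_n\varphi)_i(x)$, which proves (i). For $t=0$ and $i=0$, the same application of (13), together with (14) and (15), proves (ii). ∎

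**Proof of (b).** Take two grids with small steps $h=T/n$ and $h'=T/n'$. Apply Lemma 4(i) with $\psi=u^{n'}$ twice, once with $\varphi=u^n$ and once with $\varphi=u^{n'}$. Both fields are fixed points, so the triangle inequality through $F\psi(t)$ gives

$$
\|u^n(t)-u^{n'}(t)\|^2\le C(h+h')+C\int_t^T\|u^n(s)-u^{n'}(s)\|^2ds.
$$

By Gronwall's inequality, the left side is at most $C(h+h')$. Hence $u^n$ converges to an admissible function $u$, with $u(T)=g$ and

$$
\sup_t\|u^n(t)-u(t)\|^2\le Ch.\tag{16}
$$

Lemma 4(i) with $\psi=u$ and $\varphi=u^n$ now gives

$$
\|Fu(t)-u_i^n\|^2\le Ch\qquad\text{for }t\in[t_i,t_{i+1}].
$$

Letting $n\to\infty$ shows that $Fu=u$. The same bound then shows that $u$ oscillates by at most $C\sqrt h$ in norm on each closed grid interval. For small $|t-s|$, choose $n$ with $|t-s|\le h\le2|t-s|$ to get $\|u(t)-u(s)\|^2\le C|t-s|$. For the remaining $s,t$, this follows from the boundedness of $\|u(t)\|$.

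Thus $u$ is continuous. If $q=1$, the Feynman–Kac formula with $\psi=u=Fu$ says that $u$ is a viscosity solution of (3). ∎

**Proof of (c).** *Existence.* Solve (12) from $(0,x)$ with $\psi=u$ and $\rho=0$. Then $Y(s)=Fu(s,X(s))=u(s,X(s))$, so this triple solves (1).

*Uniqueness.* Any solution of (1) solves (12) on $[t,T]$ with $\psi=u$, $\xi=X(t)$ and a perturbation satisfying $|\rho(s)|\le C|Y(s)-u(s,X(s))|$. The solution with the same $\xi$ and $\rho=0$ has backward component $u(t,X(t))$ at time $t$. So (13) gives

$$
E|Y(t)-u(t,X(t))|^2\le C\int_t^TE|Y(s)-u(s,X(s))|^2ds.
$$

By Gronwall's inequality, both sides vanish. Hence $\rho=0$, and the solution is the one constructed above.

*Error.* Apply Lemma 4(ii) with $\psi=u$ and $\varphi=u^{n,m-1}$. For $m=1$, we have $D(0)\le C$. For $m\ge2$ and small $h$, part (a) and (16) give

$$
D(0)\le C\Big(h+\frac{C^{m-1}}{(m-1)!}\Big).
$$

Since $1/(m-1)!\le2^m/m!$, the stated bound follows after enlarging $C$. ∎

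## Appendix. The explicit constants of [BZ, Theorem 5.1]

Assume $L_0<1/e$. As in [BZ], let $b_0,\sigma_0,f_0,g_0$ be constants such that the four Lipschitz inequalities in (A1) hold for values in place of differences, after these constants are added on the right. For example, $|g(x)|^2\le g_0+g_x|x|^2$. Put

$$
p=\alpha+\beta L_1,\qquad I_t(a)=\int_0^te^{as}ds,\qquad J(a)=g_x\sup_{0\le t\le T}e^{\gamma t}I_t(a)+f_xI_T(\gamma)I_T(a).
$$

The constants called $c_1(L_1)$, $L_2(L_1)$ and $c_2(L_1,L_1)$ in [BZ] are

$$
c_1^*=\beta J(p),\qquad L_2^*=g_0e^{\gamma^+T}+f_0I_T(\gamma)+(b_0+\sigma_0)J(p),
$$

$$
c_2^*=\inf_{\lambda>0}e^{p^+T}(1+\lambda^{-1})\,\beta J(p+\lambda\beta L_1).
$$

Fix $\bar G>L_1$, $c_1^*<c_1<1$, $L_2>L_2^*$ and $c_2>c_2^*$. Put $\bar H=L_2/(1-c_1)$ and $B=b_0+\sigma_0+\beta\bar H$. We show that for small $h$,

$$
|u_i^n(x)|^2\le\bar G|x|^2+\bar H,\qquad |u_i^{n,m}(x)-u_i^n(x)|^2\le c_2^m\big(\bar G|x|^2+\bar H+mBT\bar G\big).\tag{17}
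$$

Since $L$ can be taken arbitrarily close to $L_1$, these bounds and part (a) imply all of [BZ, Theorem 5.1].

Below, $o(1)$ denotes a constant that becomes arbitrarily small when $L,\alpha_1,\beta_1,\gamma_1,\mu$ are chosen close to $L_1,\alpha,\beta,\gamma,f_x$, subject to (4), and $h$ is then chosen small. We take $L\le\bar G$.

*Growth.* Repeat the proof of Lemma 1 with values in place of differences, using

$$
2x\cdot b\le(2k_b+1)|x|^2+b_0+b_y|y|^2,\qquad y\cdot f\le k_f|y|^2+|y|\big(\sqrt{f_0+f_x|x|^2}+\sqrt{f_z}\,|z|\big).
$$

This gives (5) and (6) for a single run, with the additional terms $(b_0+\sigma_0+o(1))h$ and $(f_0+o(1))h$. If $|\varphi_j(x)|^2\le L|x|^2+\bar H$, the forward inequality yields

$$
E|X_j|^2\le e^{(\alpha_1+\beta_1L)(t_j-t_i)}|x|^2+B\,I_{t_j-t_i}(p)+o(1).\tag{18}
$$

Summing the backward inequality as in (7), and using (4), gives

$$
|(F_n\varphi)_i(x)|^2\le L|x|^2+c_1^*\bar H+L_2^*+o(1)\le L|x|^2+\bar H.
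$$

So every iterate obeys this bound, and so does the limit $u^n$.

*Rate.* If $\beta=0$, then $u^{n,m}=u^n$ for $m\ge1$. So assume $\beta>0$, and hence $B>0$. Suppose $|u_j^{n,m}(x)-u_j^n(x)|^2\le G_m|x|^2+H_m$. Run the scheme from $(i,x)$ with $\varphi=u^{n,m}$ and with $\varphi'=u^n$. Young's inequality and (18) give

$$
\begin{aligned}
E|\varphi_j(X_j)-\varphi_j'(X_j')|^2\le{}&(1+\lambda)L\,E|\delta X_j|^2\\
&+(1+\lambda^{-1})(e^{p^+T}+o(1))\,(G_m|x|^2+H_m+BTG_m).
\end{aligned}
$$

Insert this in (5) and then in (7), with $\lambda$ chosen so that the expression defining $c_2^*$ is less than $c_2$. We obtain the bound for $m+1$ with

$$
G_{m+1}=c_2G_m,\qquad H_{m+1}=c_2(H_m+BTG_m).
$$

Starting from $(G_0,H_0)=(\bar G,\bar H)$ gives (17). ∎

The condition $c_2^*<1$, which our theorem drops, does not follow from $L_0<1/e$. Fix $T$, $f_x$ and $\beta,g_x>0$, and let $\alpha=-\gamma\to\infty$. Then $L_0$ stays constant, while $c_2^*\ge\beta g_xI_T(\alpha)\to\infty$.
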